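\documentclass[pre,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{High-temperature expansion coefficients of the square-well fluid to all orders:
a microcanonical method with optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A microcanonical method is derived that gives every perturbation term $A_n$ of the Helmholtz free energy of the square-well fluid from one set of data. For $N$ particles and $W$ trial moves, the error is proved to be at most $C^n[(1+n^{-1}\ln W)^{n-1}W^{-1/2}+N^{-1}]$, for all $n$ at once and with high probability. The statistical term is optimal, including the power of the logarithm. By comparison, the NVT fluctuation method has an error growing as $N^{n/2-1}$. The bound holds at any density where the expansion converges uniformly in $N$, and we prove this convergence for all well ranges at $\rho\sigma^3\le0.29$. We also show that the parabolic fit previously used to obtain six coefficients fails beyond third order: in the dilute limit it overestimates $A_4$, $A_5$ and $A_6$ by factors of 3, 15 and 105.
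\end{abstract}

\maketitle

\section{Introduction}

Molecular equations of state such as SAFT-VR~\cite{saft} are assembled from the free energy of a simple monomer fluid. A standard choice is the square-well (SW) fluid, with pair potential
\begin{equation}
\phi(r)=\begin{cases}\infty,& r\le\sigma,\\ -\epsilon,&\sigma<r\le\lambda\sigma,\\ 0,&r>\lambda\sigma.\end{cases}
\end{equation}
We set $\sigma=\epsilon=1$, fix $\lambda>1$, and place $N$ particles in a periodic cube of volume $V=L^3=N/\rho$. The energy is $-\nu$, where $\nu\le(2\lambda+1)^3N/2$ counts the pairs inside the well. If $\langle\cdot\rangle_N$ is the hard-sphere (HS) average, Zwanzig's high-temperature expansion (HTE)~\cite{zwanzig} reads
\begin{equation}
\frac{A-A_{\rm HS}}{NkT}=-f_N(\beta)=\sum_{n\ge1}A_n^{(N)}\beta^n,
\qquad f_N(\beta)=\frac1N\ln\langle e^{\beta\nu}\rangle_N. \label{hte}
\end{equation}
We write $A_n$ for the limit of $A_n^{(N)}$ at fixed $\rho$.

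The traditional route to these terms is to measure energy cumulants in an NVT simulation of hard spheres~\cite{bh,alder}. Zhou and Solana carried it to fourth order~\cite{zs13}, and later reached higher orders by numerical differentiation of simulation data~\cite{zs14}. Virial coefficients give the terms as truncated density series~\cite{elliott,do}. Sastre, Moreno-Hilario, Sotelo-Serna and Gil-Villegas~\cite{source} used instead the microcanonical-ensemble (MCE) method~\cite{mce}, which measures $\beta$ as a function of the energy. They fitted a parabola to this caloric curve, extracted $A_1,\dots,A_6$, and reported an advantage over NVT sampling.

A parabola has only three parameters, so its last three coefficients are functions of the first three. Moreover, to our knowledge none of the simulation methods above has a proved error bound that is uniform in $N$. Even the convergence of Eq.~(\ref{hte}) is not guaranteed at the simulated densities, $\rho\ge0.1$. Virial and canonical cluster expansions~\cite{lp64,pt} are controlled only in the dilute gas; the classical bound is $\rho\simeq0.035$. The stronger analyticity theorems of He~\cite{he} and of G\"obel \textit{et al.}~\cite{gobel} concern the activity or density at fixed temperature, and the latter requires a repulsive potential.

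Here we construct an MCE estimator that is consistent at every order, bound its error, and show that the bound is sharp. We also prove that the HTE converges uniformly in $N$ for $\rho\le0.29$. The work is analytical, and no simulations are reported. Section II describes the method. Section III states and proves the results and compares the method with the alternatives. Section IV gives the conclusions and limitations.

\section{Simulation Method}

Let $p_\nu$ be the HS probability of level $\nu$. A \emph{trial} at level $\nu$ takes a uniformly distributed configuration of that level, chooses a particle at random, and tests a displacement drawn uniformly from a ball of fixed radius $\Delta$. Its outcome $\eta$ is the change of $\nu$; an overlap is recorded as $\eta=0$. Let $T_\nu^\eta$ be the probability of outcome $\eta$. Symmetry of the displacement gives the broad-histogram relation~\cite{oliveira,mce}, $p_\nu T_\nu^\eta=p_{\nu+\eta}T_{\nu+\eta}^{-\eta}$. Hence
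\begin{equation}
\beta_\nu\equiv\ln\frac{p_\nu}{p_{\nu+1}}=\ln\frac{T_{\nu+1}^{-1}}{T_\nu^{+1}}. \label{bhr}
\end{equation}

Put $x=\nu/N$. Given a budget of $W$ trials and a small fixed window half-width $\omega$, the protocol is as follows.
\begin{enumerate}
\item Draw one HS configuration. Call its level $\nu_c=Nx_c$.
\item Set $m=\lceil\frac12\ln W\rceil$ and $\delta=\lfloor\omega N/m\rfloor/N$. The nodes are the levels $\nu_k=\nu_c+kN\delta$, with $|k|\le m$.
\item At each of the levels $\nu_k$ and $\nu_k+1$, make
\begin{equation}
W_k=\lceil W(1+|k|)^{-4/3}/14\rceil
\end{equation}
independent trials. The total is less than $W$ when $W$ is large. Replace the probabilities in Eq.~(\ref{bhr}) by frequencies to obtain an estimate $y_k$ of $\beta_{\nu_k}$.
\item Form the curve
\begin{equation}
\hat b(x_c+\delta t)=\sum_{|k|\le m}y_k\Lambda_k(t),\qquad
\Lambda_k(t)=\frac{\sin(t-k)}{t-k}\prod_{|i|\le m,\ i\ne k}\frac{t-i}{k-i}. \label{kernel}
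\end{equation}
\item Find the zero $\hat x_0$ of $\hat b$ nearest to $x_c$, and expand $\hat b(\hat x_0+y)=c_1y+c_2y^2+\cdots$.
\end{enumerate}

In the canonical ensemble $x=f_N'(\beta)=-\sum nA_n^{(N)}\beta^{n-1}$. We therefore assign coefficients to any caloric curve by expanding its inverse in this form. Lagrange's formula gives
\begin{equation}
\hat A_1=-\hat x_0,\qquad
\hat A_n=-\frac{[y^{n-2}]\,(c_1+c_2y+c_3y^2+\cdots)^{1-n}}{n(n-1)}\quad(n\ge2), \label{lagrange}
\end{equation}
where $[y^j]$ extracts a coefficient. In particular,
\begin{subequations}\label{six}
\begin{align}
\hat A_2&=-\frac1{2c_1},\qquad \hat A_3=\frac{c_2}{3c_1^3},\qquad
\hat A_4=-\frac{2c_2^2-c_1c_3}{4c_1^5},\\
\hat A_5&=\frac{5c_2^3-5c_1c_2c_3+c_1^2c_4}{5c_1^7},\\
\hat A_6&=-\frac{14c_2^4-21c_1c_2^2c_3+3c_1^2c_3^2+6c_1^2c_2c_4-c_1^3c_5}{6c_1^9}.
\end{align}
\end{subequations}
The expressions of Ref.~\cite{source} result from setting $c_3=c_4=c_5=0$.

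In the \emph{sweep variant} of step 3, one draws $\lceil W_k/N\rceil$ independent configurations per level and tests one displacement of every particle in each, without executing the moves. This needs at most $W/N+4m+2$ configurations.

\section{Results}

We say that the HTE \emph{converges uniformly} at density $\rho$ if there is $R>0$ such that
\begin{equation}
\langle e^{\beta\nu}\rangle_N\ne0\quad\text{for complex }|\beta|<R\text{ and all large }N. \label{cond}
\end{equation}
This says exactly that the series (\ref{hte}) for all large $N$ have a common disc of convergence. Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the fixed parameters, but not on $N$, $W$ or $n$. The system is always taken to be sufficiently large.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $\lambda>1$ and $0<\rho\le0.29$, condition (\ref{cond}) holds. The limits $A_n$ exist, are real-analytic in $\rho$, and satisfy $|A_n^{(N)}-A_n|\le C^n/N$.}

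\medskip\noindent\textbf{Theorem 2.} \textit{Let $\rho$ be any density below close packing at which (\ref{cond}) holds. Fix $0<\alpha<1$ and a sufficiently small $\omega>0$. If $W$ is large and $N\ge(\ln W)^4$, then with probability at least $1-\alpha$,}
\begin{equation}
|\hat A_n-A_n^{(N)}|\le C^n\left[\Big(1+\frac{\ln W}{n}\Big)^{n-1}\frac1{\sqrt W}+\frac1N\right]
\quad\textit{for all }n\ge1. \label{main}
\end{equation}
\textit{For $\rho\le0.29$ the bound is unconditional, holds with $A_n$ in place of $A_n^{(N)}$, and also holds for the sweep variant.}

\medskip
We first study the density of states, then prove the two theorems, and finally establish the lower bounds.

\subsection{Density of states near infinite temperature}

Call an observable \emph{local} if it is a sum of uniformly bounded one-particle terms, each depending only on the particles within distance $D=\lambda+\Delta$. The particle number $\mathcal N$ and the level $\nu$ are local. So is $F^\eta$, the sum over particles of the probability that displacing that particle has outcome $\eta$. Its average over level $\nu$ is $\langle F^\eta\rangle_\nu=NT_\nu^\eta$. Let $\langle\cdot\rangle_z$ be the grand-canonical HS average at activity $z$.

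The first lemma uses a conditioning argument familiar from local limit theorems~\cite{dt}.

\medskip\noindent\textbf{Lemma 1.} \textit{Fix $z>0$ and $\rho$ below close packing. Let $F$ be $F^0$ or $F^{\pm1}$. For real $|\theta|\le\pi$ and complex $|\beta|,|\gamma|\le1$,}
\begin{align}
|\langle e^{i\theta\mathcal N+\beta\nu+\gamma F}\rangle_z|&\le e^{V(-c\theta^2+C|\beta|+C|\gamma|)}, \label{arcz}\\
|\langle e^{i\theta\nu+\gamma F}\rangle_N|&\le e^{N(-c\theta^2+C|\gamma|)}, \label{arcN}\\
{\rm Prob}_N(F<cN)&\le e^{-cN}. \label{tail}
\end{align}

\noindent\textit{Proof.} Place at least $cV$ disjoint cubic blocks in the box. Each has a central cube of side $\lambda$, its core, surrounded by a margin of width $2D$. Call a block \emph{isolated} if its margin is empty, and \emph{paired} if in addition its core holds exactly two centers. An isolated core contributes additively to each local observable, independently of everything else.

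At activity $z$, a block is paired with probability at least $c$, whatever lies outside it. By comparison with a binomial variable, there are at least $cV$ paired blocks except with probability $e^{-cV}$.

The same holds at fixed $N$. Indeed, the limiting HS free-energy density is convex in $\rho$, and the pressure is its Legendre transform~\cite{ruelle,fl}. Taking $\ln z$ to be a subgradient at $\rho$ gives ${\rm Prob}_z(\mathcal N=N)=e^{-o(V)}$, so conditioning on $\mathcal N=N$ preserves the exponential bound. In either ensemble the number $G$ of paired blocks thus obeys $\langle e^{-G}\rangle\le e^{-cV}$. Jensen's inequality gives
\begin{equation}
\langle e^{-aG}\rangle\le e^{-acV}\qquad(0\le a\le1). \label{G}
\end{equation}

For (\ref{arcN}), condition on the set of paired blocks and on all particles outside their cores. The pairs are then independent and identically distributed, and each contributes 0 or 1 to $\nu$, both with positive probability. Each pair gives a factor of modulus at most $e^{-c\theta^2+C|\gamma|}$. The other particles give at most $e^{CN|\gamma|}$. Now apply Eq.~(\ref{G}).

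For (\ref{arcz}), condition instead on everything outside the isolated cores, of which there are at least $G$. These cores are independent, and each holds 0 or 1 particles with positive probabilities, so the same argument applies.

Finally, each pair makes a nonnegative bounded contribution to $F$. Its mean is positive, because separations just above and just below $\lambda$ both occur. Hoeffding's inequality gives (\ref{tail}). \hfill$\square$

\medskip
The next lemma is a saddle-point estimate. We shall use it to fix both the particle number and the energy.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $Z(w,\gamma)=\sum_jg_j(\gamma)e^{jw}$ be a finite sum over integers, where the $g_j$ are entire in a vector of parameters $\gamma$ and $g_j(0)$ is a probability distribution of mean $Nx_0$. Suppose that $0<|Z|\le e^{CN}$ for $|w|,|\gamma|<R$, and that $|Z(i\theta,\gamma)|\le e^{N(-c\theta^2+C|\gamma|)}$ for $|\theta|\le\pi$. Put $f=N^{-1}\ln Z$ and $s=f_{ww}(0,0)$.}

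\textit{Then $c\le s\le C$, and there is $r>0$, independent of $N$, with the following properties. For complex $|x-x_0|,|\gamma|\le r$, the equation $f_w(b,\gamma)=x$ has an analytic solution $b(x,\gamma)=O(r)$. With $\psi=f(b,\gamma)-xb$, there is an analytic $h(x,\gamma)$, $|h|\le1$, such that at $x=j/N$}
\begin{equation}
g_j(\gamma)=(2\pi Ns)^{-1/2}e^{N\psi+h}\,[1+O(e^{-cN})]. \label{saddle}
\end{equation}
\textit{In particular, $g_j(\gamma)\neq0$.}

\medskip\noindent\textit{Proof.} Since ${\rm Re}\,f\le C$ and $f(0,0)=0$, the Borel--Carath\'eodory and Cauchy inequalities bound $f$ and its derivatives on a smaller fixed polydisc. Letting $\theta\to0$ in the hypothesis gives $s\ge c$. Fix $0<a<\pi$ such that $|f_{ww}-s|\le s/10$ for $|w|,|\gamma|\le2a$. For small $r$, the contraction $w\mapsto w-(f_w-x)/s$ has an analytic fixed point $b=O(r)$, and $\psi=O(r)$.

Write $\varphi(w)=f(w,\gamma)-xw$. By Fourier inversion, $g_j$ is the integral of $Ze^{-jw}/2\pi i$ from $-i\pi$ to $i\pi$. Move the segment $[-ia,ia]$ to $[b-ia,b+ia]$. The outer parts and the two connecting segments contribute $O(e^{-N(ca^2-Cr)})$. The moved segment contributes $e^{N\psi}I$, where
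\[
I(x,\gamma)=\frac1{2\pi}\int_{-a}^ae^{N[\varphi(b+i\theta)-\varphi(b)]}\,d\theta
\]
is analytic also for complex $x$. The exponent equals $-Ns\theta^2(1+u)/2$ with $|u|\le1/10$. The integrand therefore differs from $e^{-Ns\theta^2/2}$ by at most $e^{-0.9Ns\theta^2/2}-e^{-Ns\theta^2/2}$, and
\[
|\sqrt{2\pi Ns}\,I-1|\le0.9^{-1/2}-1+o(1)<1/2.
\]
Take $h=\ln(\sqrt{2\pi Ns}\,I)$, and choose $r$ small compared with $a^2$. \hfill$\square$

\medskip
Assume now (\ref{cond}). By Eq.~(\ref{arcN}), Lemma 2 applies to $Z=\langle e^{w\nu}\rangle_N$. Here $b(x)$ is the inverse of $f_N'$, so its coefficients are exactly the $A_n^{(N)}$. Since $\psi'=-b$, Eq.~(\ref{saddle}) gives
\begin{equation}
\beta_\nu=\tilde b(\nu/N)+O(e^{-cN}),\qquad
\tilde b(x)=N\!\int_x^{x+1/N}\! b(x')\,dx'+h(x)-h(x+1/N). \label{curve}
\end{equation}
The discrete temperatures thus lie on an analytic curve, real for real $x$, up to an exponentially small error. Put $\kappa=1/s$. After reducing $r$, we have throughout the complex disc $|x-x_0|\le r$
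\begin{equation}
|\tilde b-b|\le C/N,\qquad |b'-\kappa|\le\kappa/2,\qquad|\tilde b'-\kappa|\le\kappa/2. \label{slope}
\end{equation}
Equation (\ref{saddle}) also gives $p_\nu\ge cN^{-1/2}e^{-CrN}$. For small $r$ this is more than twice the bound (\ref{tail}), so at least half of the configurations of level $\nu$ have $F\ge cN$. Therefore
\begin{equation}
T_\nu^0,\ T_\nu^{\pm1}\ge c\qquad\text{for }|\nu/N-x_0|\le r. \label{Tlow}
\end{equation}

\subsection{Convergence of the expansion}

The proof of Theorem 1 uses two published results on nonnegative pair potentials of finite range. Let $1/z_{\rm spec}$ be the supremum of the Fourier transform of the Mayer function.

\emph{Spatial mixing} (Ref.~\cite{gobel}, Theorem 1.7). Let $z<z_{\rm spec}$. Consider two grand-canonical systems in a bounded region of $\mathbb R^3$, whose position-dependent activities are at most $z$ and agree within distance $\ell$ of a set $B$. Their distributions in $B$ differ by at most $C|B|e^{-c\ell}$ in total variation. For hard spheres $vz_{\rm spec}\simeq11.604$, where $v=4\pi/3$ (Ref.~\cite{gobel}, Table 1).

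\emph{Periodic boxes} (Ref.~\cite{mp}, Theorem 5). Under this mixing property, the pressure in a periodic cube of side $L$ differs from its limit by $O(e^{-cL})$.

The following lemma allows complex and attractive perturbations. It adapts to hard spheres the passage from mixing to analyticity developed by Dobrushin and Shlosman for lattice spins~\cite{ds}.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $zv\le11.6$. There is $\varepsilon>0$ such that $\langle e^H\rangle_z\ne0$ for all large $L$ and every complex local observable $H$ whose one-particle terms have modulus at most $\varepsilon$.}

\medskip\noindent\textit{Proof.} Tile the box with cubic cells of side between $1/4$ and $1/2$. Each holds at most one center. A \emph{pinning} $\tau$ prescribes nonoverlapping contents for some cells and leaves the others free. Let $Q(\tau)=\langle e^H|\tau\rangle_z$. For large $\ell$, a spherical shell of radii $\ell$ and $\ell+2D$ meets at most $C_1\ell^2$ cells. Put $\xi=1/(4C_1\ell^2)$.

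We prove by induction on the number of free cells that
\begin{equation}
Q(\tau)\ne0,\qquad |Q(\tau)/Q(\tau')-1|\le\xi, \label{ind}
\end{equation}
whenever $\tau'$ is obtained from $\tau$ by emptying one pinned cell.

If no cell is free, $Q=e^H\ne0$. Otherwise condition on one free cell. By induction, $Q(\tau)$ is an average of numbers within relative distance $\xi<1$ of a nonzero number, so it is nonzero.

For the ratio, let $\mathbf r$ be the deleted center. Let $S$ be the set of free cells meeting the shell around $\mathbf r$, and $Y$ their contents. Given $Y$, the remaining free cells inside and outside the shell are independent. Split $H=H_{\rm in}+H_{\rm out}$, where $H_{\rm in}$ collects the terms of particles within $\ell+D$ of $\mathbf r$. Then $H_{\rm in}$ does not involve the outer free cells, and $H_{\rm out}$ involves neither the inner free cells nor $\mathbf r$. The average of $e^H$ factorizes, and the outer factor is the same for $\tau$ and $\tau'$. Since $|H_{\rm in}|\le C\varepsilon\ell^3$, for small $\varepsilon\ell^3$ we get
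\begin{equation}
Q(\tau,Y)=Q(\tau',Y)[1+O(\varepsilon\ell^3)]. \label{inner}
\end{equation}
If $S$ is empty, this already bounds the ratio. Otherwise, delete the centers of $Y$ one at a time and use the induction hypothesis. With $Q_0=Q(\tau',\emptyset)$, the value for empty $S$-cells,
\begin{equation}
|Q(\tau',Y)/Q_0-1|\le(1+\xi)^{C_1\ell^2}-1<1/3. \label{third}
\end{equation}

Let $\mu$ and $\mu'$ be the distributions of $Y$ under $\tau$ and $\tau'$. Then $d\mu/d\mu'$ is proportional to the probability, given $(\tau',Y)$, that the unit ball around $\mathbf r$ holds no free center. This probability is at least $e^{-zv}$. Changing $Y$ alters the region available to the inner particles only beyond distance $\ell-2$ from $\mathbf r$. By spatial mixing the probability varies by at most $Ce^{-c\ell}$, so $\|\mu-\mu'\|\le Ce^{-c\ell}$.

Averaging Eqs.~(\ref{inner}) and (\ref{third}) over $Y$ now gives
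\[
|Q(\tau)-Q(\tau')|\le C(\varepsilon\ell^3+e^{-c\ell})|Q_0|,\qquad |Q(\tau')|\ge\tfrac23|Q_0|,
\]
with $c$ and $C$ independent of $\ell$ and $\varepsilon$. Choose $\ell$ large and then $\varepsilon$ small, so that $\frac32C(\varepsilon\ell^3+e^{-c\ell})\le\xi$. This proves (\ref{ind}). The case with all cells free is the lemma. \hfill$\square$

\medskip
\emph{Densities reached.} Let $\rho_L=\langle\mathcal N\rangle_z/V$. We bound it with the uncovered-set and rearrangement technique of Jenssen, Joos and Perkins~\cite{jjp}. Take a unit ball $B$, and let $U\subset B$ be the region left available by the centers outside $B$. Write the HS grand partition function of $U$ as $\Xi=\sum_jS_j$, where $S_j$ is the $j$-particle term. Put $\zeta=zv$ and $u=|U|/v$, so that $S_0=1$ and $S_1=\zeta u$.

The insertion identity and the mean number of centers in $B$ give $\rho_L=z\langle1/\Xi\rangle_z$ and $\rho_Lv=\langle\sum_jjS_j/\Xi\rangle_z$. Let a bar denote the average reweighted by $1/\Xi$. Then
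\begin{equation}
\zeta=\sum_jj\bar S_j,\qquad
\frac z{\rho_L}=\sum_j\bar S_j\le1+\bar S_1+\frac{\zeta-\bar S_1}2=1+\frac\zeta2(1+\bar u). \label{dens}
\end{equation}
By Riesz's rearrangement inequality, a ball minimizes the measure of pairs at distance greater than one among sets of given volume. In a ball of radius $1/t$, with $t\le2$, the fraction of pairs closer than one is $t^3-9t^4/16+t^6/32$. Hence $2S_2\ge\zeta^2\Phi(u)$, where $\Phi=0$ for $u\le1/8$ and
\[
\Phi(u)=u^2-u+\tfrac9{16}u^{2/3}-\tfrac1{32}\qquad(u\ge1/8).
\]
Both $\Phi$ and $\Phi'$ vanish at $1/8$, and $\Phi''=2-u^{-4/3}/8\ge0$ beyond it. Thus $\Phi$ is convex and nondecreasing, and the first of Eqs.~(\ref{dens}) gives $1\ge\bar u+\zeta\Phi(\bar u)$. Since $\Phi(0.45)>0.05$, at $\zeta=11.6$ we must have $\bar u<0.45$. Therefore
\begin{equation}
\rho_L\ge\frac{11.6}{9.41\,v}>0.294. \label{294}
\end{equation}

\emph{Fixed particle number.} Set $P_L(w,\beta)=V^{-1}\ln\langle e^{w\mathcal N+\beta\nu}\rangle_z$. By Lemma 3 and the Borel--Carath\'eodory inequality, $P_L$ is analytic and bounded on a fixed polydisc. It converges for real arguments~\cite{ruelle,fl}, so by Vitali's theorem it has an analytic limit $P_\infty$. In particular $\lim\rho_L$ is continuous in $z$, and it is at most $z$. By Eq.~(\ref{294}), every $\rho\le0.29$ equals $\lim\rho_L$ for some $z\le11.6/v$.

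At this $z$, apply Lemma 2 to $\langle e^{w\mathcal N+\beta\nu+\gamma F}\rangle_z$, with $V$ as the large parameter. Its hypotheses are supplied by Lemma 3 and Eq.~(\ref{arcz}). The coefficient of $e^{Nw}$ is nonzero, so for some $R>0$
\begin{equation}
\langle e^{\beta\nu+\gamma F}\rangle_N\ne0\qquad(|\beta|,|\gamma|<R). \label{joint}
\end{equation}
This proves (\ref{cond}). At $\gamma=0$, Eq.~(\ref{saddle}) also gives
\begin{equation}
f_N(\beta)=\rho^{-1}[\psi_L(\rho,\beta)-\psi_L(\rho,0)]+O(1/N), \label{leg}
\end{equation}
where $\psi_L$ is the stationary value of $P_L-\rho w$. The same $z$ serves all nearby densities, so $f_N$ tends to a limit $f_\infty$ that is jointly analytic in $\rho$ and $\beta$.

\emph{Finite-size error.} For small real $w$ and $\beta\le0$, the potential is a repulsive square shoulder. Its Mayer function differs from the HS one by $O(|\beta|)$ in $L^1$, so $ze^w$ remains below its $z_{\rm spec}$. The result on periodic boxes makes $P_L-P_\infty$ exponentially small at each point of a closed real rectangle. That rectangle is covered by the closed sets on which $|P_L-P_\infty|\le je^{-L/j}$ for all $L\ge j$, with $j$ a large integer. By Baire's theorem one of them contains a smaller rectangle.

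The two-constants theorem, applied to each variable in turn, extends the exponential bound to a complex neighborhood of the origin. The stationary values inherit this bound, so Eq.~(\ref{leg}) gives $f_N-f_\infty=O(1/N)$ on a fixed disc. Cauchy's inequality completes the proof of Theorem 1. \hfill$\square$

\subsection{Accuracy of the coefficients}

We now prove Theorem 2, taking $\omega\le r/3$. The HS variance of $\nu$ is $Ns$. By Chebyshev's inequality, with probability at least $1-\alpha/2$ we have $|x_c-x_0|\le N^{-1/3}$, which is $o(\delta)$ because $N\ge(\ln W)^4$. Fix such an $x_c$. Equations (\ref{curve})--(\ref{Tlow}) then apply at all nodes.

\emph{Size of the weights.} Let $J\le m$ be a positive half-odd integer, and put $\Pi(t)=\prod_{|i|\le m}(t-i)$. The product formula for $\sinh$ gives $|\Pi(t)|\le(m!)^2e^{\pi|t|}$, while $|\Pi'(k)|=(m+k)!\,(m-k)!\ge(m!)^2$. On the circle $|t|=J$ we have $|t-k|\ge1/2$, and hence $1+|k|\le(2J+3)|t-k|$. There,
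\begin{equation}
|\Lambda_k(t)|\le\frac{e^{(\pi+1)J}}{|t-k|^2}\le\frac{Ce^{5J}}{(1+|k|)^2}. \label{weights}
\end{equation}
By the maximum principle, the last bound holds for all $|t|\le J$.

\emph{Interpolation error.} Apply Hermite's remainder formula to the function of $t'$ given by $\tilde b(x_c+\delta t')\sin(t-t')/(t-t')$, at the point $t'=t$:
\[
\tilde b(x_c+\delta t)-\sum_k\Lambda_k(t)\tilde b(x_c+\delta k)
=\frac1{2\pi i}\oint_{|t'|=2m}\frac{\Pi(t)}{\Pi(t')}\frac{\sin(t'-t)}{(t'-t)^2}\,\tilde b(x_c+\delta t')\,dt'.
\]
The contour stays in the disc where $\tilde b$ is bounded, because $2m\delta\le2r/3$. On it, $|\Pi(t')|\ge2m(3m^2)^m$, $|t'-t|\ge m$ and $|\sin(t'-t)|\le e^{2m+J}$. Since $(m!)^2\le e^2m(m/e)^{2m}$, the remainder is at most $Ce^{5J}3^{-m}\le Ce^{5J}W^{-1/2}$.

\emph{Statistical error.} Let $e_k$ be the sum of the absolute errors of the two frequencies at node $k$. Each frequency has mean-square error at most $C/W_k$. Thus $\mathcal E=\sum_k(1+|k|)^{-2}e_k$ has mean at most
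\[
CW^{-1/2}\sum_k(1+|k|)^{-4/3}\le CW^{-1/2}.
\]
By Markov's inequality, $\mathcal E\le CW^{-1/2}$ with probability at least $1-\alpha/2$, where $C$ now depends on $\alpha$. On this event every $e_k\le(1+m)^2\mathcal E=o(1)$, and Eq.~(\ref{Tlow}) gives $|y_k-\beta_{\nu_k}|\le Ce_k$. Together with Eqs.~(\ref{curve}) and (\ref{weights}), this yields, for all $J$ simultaneously,
\begin{equation}
|\hat b(x)-\tilde b(x)|\le Ce^{5J}W^{-1/2}\qquad(|x-x_c|\le J\delta). \label{sup}
\end{equation}

\emph{Inversion.} Suppose that $b_1$ and $b_2$ are analytic on a closed disc of radius $a$ centered at a zero of $b_1$, with $|b_1'-\kappa|\le\kappa/2$ and $|b_2-b_1|\le\varepsilon<\kappa a/4$. Then $|b_1(x)-b_1(x')|\ge\kappa|x-x'|/2$. By Rouch\'e's theorem, for $|\beta|\le\kappa a/4$ each equation $b_i(x)=\beta$ has exactly one root $x_i(\beta)$ in the disc. The roots are analytic in $\beta$, and $|x_2-x_1|\le2\varepsilon/\kappa$. By Cauchy's inequality, the order-$n$ coefficients of the two curves differ by at most
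\begin{equation}
\frac{2\varepsilon}{n\kappa}\Big(\frac4{\kappa a}\Big)^{n-1}. \label{inv}
\end{equation}

First take $(b_1,b_2)=(b,\tilde b)$ and $a=r$. By Eq.~(\ref{slope}), the coefficients of $\tilde b$ are within $C^n/N$ of $A_n^{(N)}$. Its zero is $\tilde x_0=x_0+O(1/N)=x_c+o(\delta)$.

Next take $(b_1,b_2)=(\tilde b,\hat b)$ and $a=j\delta$, with $j=\min(n,\lceil\frac1{20}\ln W\rceil)$. Equation (\ref{sup}) with $J=j+1/2$ gives $\varepsilon=Ce^{5j}W^{-1/2}\le CW^{-1/4}=o(\delta)$. The unique zero of $\hat b$ in the disc is within $o(\delta)$ of $x_c$, so it is the zero selected in step 5. Since $e^{5j}\le e^{5n}$ and $1/(j\delta)\le C(1+n^{-1}\ln W)$, Eq.~(\ref{inv}) gives the first term of Eq.~(\ref{main}). For $\rho\le0.29$, Theorem 1 lets us replace $A_n^{(N)}$ by $A_n$.

\emph{Sweeps.} For $\rho\le0.29$, Eqs.~(\ref{joint}) and (\ref{arcN}) let us apply Lemma 2 to $\langle e^{w\nu+\gamma F}\rangle_N$. After reducing $r$ if necessary, $\langle e^{\gamma F}\rangle_\nu$ has no zeros for $|\gamma|\le r$ at any level in the window. Its modulus is at most $e^{rN}$, so the Borel--Carath\'eodory inequality gives ${\rm Var}_\nu F\le CN$. A frequency measured in one sweep therefore has variance at most $N^{-2}{\rm Var}_\nu F+N^{-1}\le C/N$. The mean-square error at node $k$ is again at most $C/W_k$, which is all that was used above. \hfill$\square$

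\subsection{Optimality and comparison with earlier methods}

\noindent\textbf{Theorem 3.} \textit{In (a) and (b), let $\rho$ be as in Theorem 2.}

\textit{(a) Let $3\le n\le\ln W$. There is a second reversible set of trial probabilities with caloric curve $\tilde b+g$, where $g$ is entire and $|g|\le W^{-1/4}$ on the disc $|x-x_0|\le r$, with the following property. Take any estimator based on the outcomes of $W$ trials on fresh configurations, at adaptively chosen levels with $|\nu/N-x_0|\le r$. For one of the two systems, with probability at least $1/3$, it misses the order-$n$ coefficient of the curve by at least}
\begin{equation}
c^n(n^{-1}\ln W)^{n-1}W^{-1/2}. \label{lower}
\end{equation}

\textit{(b) Fix $n\ge2$. Consider any estimator of $A_n^{(N)}$ from the energies of $M$ independent HS configurations that is unbiased for every distribution of $\nu$, such as the bias-corrected fluctuation formula. Its variance is at least}
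\begin{equation}
\frac{|2A_2^{(N)}|^n}{n!}\,\frac{N^{n-2}}M\,[1+O_n(1/N)]. \label{nvt}
\end{equation}

\textit{(c) Let $A_n^{\rm par}$, $n\ge4$, be the coefficient given by a parabola that reproduces $A_2$ and $A_3$ exactly. Then $A_n^{\rm par}/A_n\to(2n-5)!!$ as $\rho\to0$. For each $\lambda$ and $n$, we have $A_n^{\rm par}\ne A_n$ at all but finitely many densities in $(0,0.29]$.}

\medskip\noindent\textit{Proof of (a).} We use Le Cam's two-point method~\cite{tsybakov}. Take
\[
g(x)=\varepsilon W^{-1/2}\sin^{n-1}[\Omega(x-\tilde x_0)],\qquad\Omega=\frac{\ln W}{8r(n-1)},
\]
with $\varepsilon\le1$ a small constant. The bound on the disc follows from $|\sin y|\le e^{|y|}$. Adding $g$ leaves the zero and the Taylor coefficients $c_1,\dots,c_{n-2}$ of $\tilde b$ unchanged. By Eq.~(\ref{lagrange}), it shifts the order-$n$ coefficient by exactly $\varepsilon W^{-1/2}\Omega^{n-1}/(nc_1^n)$. This is at least twice (\ref{lower}) for a suitable $c$.

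Define $U_\nu$ by $U_0=0$ and $U_{\nu+1}-U_\nu=g(\nu/N)$. Multiply each $T_\nu^\eta$ with $\eta\ne0$ by $\min(1,e^{U_\nu-U_{\nu+\eta}})$, and add the removed probability to $T_\nu^0$. The new probabilities are reversible with respect to $p_\nu e^{-U_\nu}$, so their curve is $\tilde b+g$.

Jumps are bounded, $|g|\le\varepsilon W^{-1/2}$ on the real line, and $T_\nu^0\ge c$. Hence every outcome probability changes by a relative amount $O(\varepsilon W^{-1/2})$. The relative entropy is at most $C\varepsilon^2/W$ for one trial, and by the chain rule at most $C\varepsilon^2$ for the whole experiment. For small $\varepsilon$, Pinsker's inequality bounds the total variation distance by $1/3$. The events that the estimate is closer than (\ref{lower}) to each of the two coefficients are disjoint, so the two failure probabilities sum to at least $2/3$.

\medskip\noindent\textit{Proof of (b).} Let $q(\nu)=\partial_\beta^ne^{\beta\nu-Nf_N(\beta)}|_{\beta=0}$, which has mean zero. Along the family $p_\nu[1+tq(\nu)]$, at $t=0$, the $n$th cumulant has derivative $\langle q^2\rangle_N$ and the Fisher information of the sample is $M\langle q^2\rangle_N$. By the Cram\'er--Rao inequality, an unbiased estimate of the cumulant has variance at least $\langle q^2\rangle_N/M$. Now
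\[
\langle q^2\rangle_N=\partial_\beta^n\partial_{\beta'}^n\,e^{N[f_N(\beta+\beta')-f_N(\beta)-f_N(\beta')]}\Big|_{\beta=\beta'=0}.
\]
The bracket is $\beta\beta'$ times an analytic function that equals $s=-2A_2^{(N)}$ at the origin and is bounded uniformly in $N$. Expanding the exponential gives $n!(Ns)^n+O_n(N^{n-1})$; the leading term is the classical Gaussian value. Division by $(n!N)^2$ yields (\ref{nvt}).

\medskip\noindent\textit{Proof of (c).} Put $s_n=-n!A_n$. The inverse of the parabola is
\[
x=s_1+(s_2^2/s_3)\big[1-\sqrt{1-2\beta s_3/s_2}\,\big].
\]
Differentiating $n-1$ times at $\beta=0$ gives
\begin{equation}
s_n^{\rm par}=(2n-5)!!\;s_3^{n-2}/s_2^{n-3}. \label{par}
\end{equation}
At low density the virial series converges uniformly for small complex $\beta$~\cite{ruelle,lp68}. The excess free energy per particle is then $B_2\rho+O(\rho^2)$, with $B_2=\frac{2\pi}3[1-(\lambda^3-1)(e^\beta-1)]$. Hence $s_n=\frac{2\pi}3(\lambda^3-1)\rho+O_n(\rho^2)$ for every $n$, and Eq.~(\ref{par}) gives the limit. By Theorem 1, the function $s_ns_2^{n-3}-(2n-5)!!\,s_3^{n-2}$ is analytic at each point of $(0,0.29]$. It is nonzero for all small $\rho$, so it has finitely many zeros. \hfill$\square$

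\medskip
Part (a) matches the statistical term of Eq.~(\ref{main}) up to the value of the constant. No treatment of the trial outcomes that relies only on analyticity of the caloric curve can do better, even if it uses jumps of every size. Nearly parametric rates are familiar in the estimation of analytic functions~\cite{glt}; Eq.~(\ref{curve}) is what makes such a rate available for the fluid.

Part (b) quantifies the advantage over NVT sampling reported in Ref.~\cite{source}. Fix $n$ and an accuracy $\varepsilon\gg1/N$. The fluctuation method needs of order $N^{n-2}\varepsilon^{-2}$ configurations to bring its standard error down to $\varepsilon$. The present method needs $O(\varepsilon^{-2}\ln^{2n-2}(1/\varepsilon))$ trials, whatever $N$ is. For $A_6$, a factor $N^4$ is replaced by a power of a logarithm.

Part (c) shows that longer runs or larger systems cannot repair the parabolic values of $A_4$, $A_5$ and $A_6$. The terms in $c_3$, $c_4$ and $c_5$ in Eqs.~(\ref{six}) must be kept.

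\section{Conclusions}

The MCE route to the SW free energy has been extended from three independent coefficients to all orders, with a proved error bound and a matching lower bound for its statistical part. For $\rho\le0.29$ and every well range, the expansion converges uniformly in the system size, and the estimates approach the bulk coefficients with a finite-size error of order $1/N$.

Three limitations remain. First, the unconditional range includes the densities $0.1$ and $0.2$ of Ref.~\cite{source}; at the higher densities studied there, Theorem 2 assumes the uniform convergence (\ref{cond}). Second, the constants have not been evaluated. We therefore give no numerical error bars for $N=512$, and we do not claim that the disc of convergence reaches the critical temperature. Third, cost is counted in equilibrium samples. The proof also covers correlated sampling whenever the frequencies have mean-square error $O(1/W_k)$, but it does not bound the equilibration time of a particular Markov chain.

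\begin{thebibliography}{99}
\bibitem{saft} A. Gil-Villegas, A. Galindo, P. J. Whitehead, S. J. Mills, G. Jackson, and A. N. Burgess, J. Chem. Phys. \textbf{106}, 4168 (1997).
\bibitem{zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{bh} J. A. Barker and D. Henderson, J. Chem. Phys. \textbf{47}, 2856 (1967).
\bibitem{alder} B. J. Alder, D. A. Young, and M. A. Mark, J. Chem. Phys. \textbf{56}, 3013 (1972).
\bibitem{zs13} S. Zhou and J. R. Solana, J. Chem. Phys. \textbf{138}, 244115 (2013).
\bibitem{zs14} S. Zhou and J. R. Solana, J. Chem. Phys. \textbf{141}, 244506 (2014).
\bibitem{elliott} J. R. Elliott, A. J. Schultz, and D. A. Kofke, J. Chem. Phys. \textbf{143}, 114110 (2015).
\bibitem{do} H. Do, C. Feng, A. J. Schultz, D. A. Kofke, and R. J. Wheatley, Phys. Rev. E \textbf{94}, 013301 (2016).
\bibitem{source} F. Sastre, E. Moreno-Hilario, M. G. Sotelo-Serna, and A. Gil-Villegas, Mol. Phys. \textbf{116}, 351 (2018); arXiv:1710.03332.
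\bibitem{mce} F. Sastre, A. L. Benavides, J. Torres-Arenas, and A. Gil-Villegas, Phys. Rev. E \textbf{92}, 033303 (2015).
\bibitem{lp64} J. L. Lebowitz and O. Penrose, J. Math. Phys. \textbf{5}, 841 (1964).
\bibitem{pt} E. Pulvirenti and D. Tsagkarogiannis, Commun. Math. Phys. \textbf{316}, 289 (2012).
\bibitem{he} Q. He, \textit{Analyticity for locally stable hard-core gases via recursion}, arXiv:2405.04451.
\bibitem{gobel} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, \textit{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.
\bibitem{oliveira} P. M. C. de Oliveira, Eur. Phys. J. B \textbf{6}, 111 (1998).
\bibitem{dt} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. \textbf{54}, 173 (1977).
\bibitem{ruelle} D. Ruelle, \textit{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969), Chaps. 3 and 4.
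\bibitem{fl} M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. \textbf{19}, 251 (1970).
\bibitem{mp} M. Michelen and W. Perkins, \textit{Strong spatial mixing for repulsive point processes}, arXiv:2202.08753.
\bibitem{ds} R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. \textbf{46}, 983 (1987).
\bibitem{jjp} M. Jenssen, F. Joos, and W. Perkins, Forum Math. Sigma \textbf{7}, e1 (2019).
\bibitem{tsybakov} A. B. Tsybakov, \textit{Introduction to Nonparametric Estimation} (Springer, New York, 2009), Chap. 2.
\bibitem{lp68} J. L. Lebowitz and O. Penrose, Commun. Math. Phys. \textbf{11}, 99 (1968).
\bibitem{glt} Y. K. Golubev, B. Y. Levit, and A. B. Tsybakov, Bernoulli \textbf{2}, 167 (1996).
\end{thebibliography}

\end{document}
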